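\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\St}{St}

\begin{document}

\title{A fixed point proof of the overlap-Helly theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the overlap colorful Helly theorem of Holmsen and Hubard, by applying Brouwer's fixed point theorem to a weighted average of the nearest-point maps of the given convex sets. The argument also extends to matroidal colorings, a case they left open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} An \emph{overlap-Helly theorem} starts from the intersection pattern of a family of convex sets, and concludes that every continuous map to a low-dimensional space has a fiber meeting many of the sets. The purpose of this note is to give a direct proof of the basic result of this kind, due to Holmsen and Hubard \cite[Theorem 1]{HH}. As in their paper, simplicial complexes are locally finite, and $\|Y\|$ denotes the polyhedron of a complex $Y$.

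\begin{theorem}\label{thm:main}
Let $Y$ be a simplicial complex of dimension $d\geq 1$, and let $f\colon \mathbb{R}^m\to\|Y\|$ be continuous. Suppose that $F_1,\dots,F_{d+1}$ are finite families of compact convex sets in $\mathbb{R}^m$, and that any $d+1$ sets, one from each family, have a common point. Then there are $i\in[d+1]$ and $y\in\|Y\|$ such that $f^{-1}(y)$ meets all the members of $F_i$.
\end{theorem}

(The assumption $m>d$ made in \cite{HH} will not be needed.) For linear maps to $\mathbb{R}^d$ this is the colorful Helly theorem of Lov\'asz and B\'ar\'any \cite{Barany}. It is shown in \cite{HH} that the general case implies Karasev's topological centerpoint theorem \cite{Karasev-central} for triangulable targets, and the colorful Helly theorem for good covers of Kalai and Meshulam \cite{KM}.

The idea of our proof is as follows. If the theorem failed, then by looking at $f(x)$ we could assign to each point $x$ a few sets of distinct colors, none containing $x$, with weights depending continuously on $x$. Move $x$ to the weighted average of its nearest points in these sets. The sets have a common point, and the move brings $x$ strictly closer to it. So no point is fixed, contrary to Brouwer's theorem. The complete proof is in Section~\ref{sec:proof}.

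\subsection{} The earlier proofs we know of first establish the theorem for a model configuration, and then map the model into the given sets. For Holmsen and Hubard the model is a cube sliced by axis-parallel hyperplanes \cite[Theorem 5]{HH}. They treat simplicial maps of the cube with Gale's HEX Lemma \cite{Gale}, pass to continuous maps by simplicial approximation, and build a map from the cube to $\mathbb{R}^m$ by induction over its skeleta. They also point out that the case of the cube follows from Lebesgue's covering theorem. Another proof is implicit in work of Crabb \cite{Crabb}, which develops ideas of Karasev \cite{Karasev-central, Karasev-toric}. There the model is a product of simplices, and it is treated using Euler classes over a product of projective spaces. Theorem~\ref{thm:main} follows by applying \cite[Theorem 4.2]{Crabb} to the composition of $f$ with the multilinear map from the proof of \cite[Corollary 4.3]{Crabb}.

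Our proof works with the convex sets themselves. It needs no model configuration, no triangulation of the domain, no approximation of $f$, and no covering theorem or cohomology. The one step we keep from the earlier proofs is to subdivide $Y$ barycentrically and color the vertices by dimension, as in \cite[Section 2]{HH}. (The same device, for open covers, appears in the proof of \cite[Theorem 2.1]{Crabb}.) The remaining steps are replaced by one formula and the triangle inequality.

The ingredients of that formula are classical. Averages of nearest-point maps come from Cimmino's method for feasibility problems, where it is well known that, if the sets intersect, the fixed points are their common points (see e.g.\ \cite{IDP}). Combining a partition of unity with Brouwer's theorem is a standard way to prove KKM-type statements (see e.g.\ Browder \cite{Browder}), and Lemma~\ref{lem:key} below is such a statement. For the sliced cube, our map pushes points in coordinate directions determined by colors, much as in Gale's derivation of the HEX Lemma from Brouwer's theorem \cite{Gale}. Our contribution is the observation that these tools give Theorem~\ref{thm:main} directly.

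\subsection{} Kalai and Meshulam \cite{KM} allow the color classes to be replaced by a matroid, and Holmsen and Hubard \cite[Sections 1.1 and 4]{HH} raise the question of doing the same in the overlap setting. Since our argument does not rely on a product structure, it gives this as well.

\begin{theorem}\label{thm:matroid}
Let $Y$ and $f$ be as in Theorem~\ref{thm:main}, and let $M$ be a matroid on a finite set $E$. Suppose that $C_e$, $e\in E$, are nonempty compact convex sets in $\mathbb{R}^m$, and that $\bigcap_{e\in I}C_e\neq\emptyset$ for every nonempty independent set $I$. Then there is a point $y\in\|Y\|$ for which the set $\{e\in E : f^{-1}(y)\cap C_e=\emptyset\}$ has rank at most $d$.
\end{theorem}

Theorem~\ref{thm:main} corresponds to a partition matroid with $d+1$ classes. We prove Theorem~\ref{thm:matroid} in Section~\ref{sec:matroid}, which is not needed for Theorem~\ref{thm:main}.

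\section{Overlap from a fixed point}\label{sec:proof}

For a nonempty compact convex set $C\subset\mathbb{R}^m$, let $p_C(x)$ denote the point of $C$ nearest to $x$. Recall that $p_C$ is continuous, and that $\langle x-p_C(x),\,z-p_C(x)\rangle\leq 0$ for all $z\in C$ (see e.g.\ \cite[Chapter 1]{Schneider}). Hence $|x-z|^2\geq |x-p_C(x)|^2+|p_C(x)-z|^2$, and so
\begin{equation}\label{eq:closer}
|p_C(x)-z|<|x-z| \qquad\text{whenever } x\notin C \text{ and } z\in C.
\end{equation}

The proof of Theorem~\ref{thm:main} rests on the following lemma.

\begin{lemma}\label{lem:key}
Let $C_v$, $v\in V$, be finitely many nonempty compact convex subsets (not necessarily distinct) of a closed ball $B\subset\mathbb{R}^m$. Let $w_v\colon B\to[0,1]$ be continuous functions with sum $1$, such that $w_v$ vanishes on $C_v$. Then for some $x\in B$ the sets $C_v$ with $w_v(x)>0$ have no common point.
\end{lemma}

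We use Brouwer's theorem \cite{Brouwer} in its usual form.

\begin{theorem*}[Brouwer]
Every continuous map from a closed ball in $\mathbb{R}^m$ to itself has a fixed point.
\end{theorem*}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Since $B$ is convex, the formula
\[T(x)=\sum_{v\in V} w_v(x)\,p_{C_v}(x)\]
defines a continuous map $T\colon B\to B$. Let $x$ be a fixed point. None of the sets $C_v$ with $w_v(x)>0$ contains $x$. If they had a common point $z$, then \eqref{eq:closer} would give
\[|x-z|=|T(x)-z|\leq\sum_{v\in V}w_v(x)\,|p_{C_v}(x)-z|<|x-z|. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that no $F_i$ is empty, so any sets taken from distinct families have a common point. Let $B$ be a closed ball containing all the sets. The compact set $f(B)$ lies in a finite subcomplex $L$ of $Y$, which we realize in a Euclidean space. Suppose the conclusion fails. Then the continuous function
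\[y\mapsto \min_{i\in[d+1]}\ \max_{C\in F_i}\ \dist\big(y,f(C)\big)\]
is positive on $\|L\|$, so it has a minimum $\varepsilon>0$.

Subdivide $L$ barycentrically, at least once, until all simplices have diameter less than $\varepsilon$. Each vertex $v$ of the final complex is the barycenter of a face of the preceding one. Let the \emph{color} $i(v)\in[d+1]$ be the number of vertices of that face. The vertices of a simplex come from a chain of faces, so they have distinct colors. For each vertex $v$ choose
\[C_v\in F_{i(v)} \qquad\text{with}\qquad \dist\big(v,f(C_v)\big)\geq\varepsilon,\]
and for $x\in B$ let $w_v(x)$ be the barycentric coordinate of $f(x)$ at $v$. The functions $w_v$ are continuous and nonnegative, and their sum is $1$.

For any $x\in B$, the vertices $v$ with $w_v(x)>0$ span a simplex containing $f(x)$. Each of them is at distance less than $\varepsilon$ from $f(x)$, so $x\notin C_v$. Thus the hypotheses of Lemma~\ref{lem:key} hold. But for every $x$ these vertices have distinct colors, so their sets $C_v$ have a common point. This contradicts the lemma.
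\end{proof}

\section{Overlap and matroidal colorings}\label{sec:matroid}

To prove Theorem~\ref{thm:matroid} we only need to choose the weights differently. We regard $M$ as the simplicial complex of its independent sets, and write $M[A]$ for its restriction to $A\subset E$. Matroid complexes are shellable \cite{Bjorner}, and we use the standard consequence that $\|M[A]\|$ is $(d-1)$-connected whenever $A$ has rank at least $d+1$. Sober\'on \cite{Soberon} uses this fact in a similar way to construct maps into matroid complexes, in his proofs of matroidal and more general KKM and Helly theorems in $\mathbb{R}^d$.

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Take $B$ and $L$ as before, and suppose the conclusion fails. Then the open sets $\|L\|\setminus\bigcup_{e\in A}f(C_e)$, where $A\subset E$ has rank at least $d+1$, cover $\|L\|$. For a nonempty simplex $\sigma$, write $\St(\sigma)$ for the union of the closed simplices containing it. After subdividing $L$ finely enough, we may assume that $\St(v)$ lies in a member of this cover for every vertex $v$. Put
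\[A_\sigma=\{e\in E : f(C_e)\cap\St(\sigma)=\emptyset\}.\]
Then $A_\tau\subset A_\sigma$ whenever $\tau\subset\sigma$, and every $A_\sigma$ has rank at least $d+1$.

There is a continuous map $g\colon\|L\|\to\|M\|$ with $g(\sigma)\subset\|M[A_\sigma]\|$ for all $\sigma$. Indeed, send each vertex $v$ to any point of $\|M[A_v]\|$, and proceed by dimension. The boundary of a simplex $\sigma$ is a sphere of dimension at most $d-1$, already mapped into the $(d-1)$-connected space $\|M[A_\sigma]\|$, so the map extends over $\sigma$ within that space.

For $x\in B$ let $w_e(x)$ be the barycentric coordinate of $g(f(x))$ at $e$ (zero if $e$ is a loop), and let $\sigma$ be a simplex containing $f(x)$. The elements $e$ with $w_e(x)>0$ belong to $A_\sigma$, so they satisfy $x\notin C_e$. They also form an independent set, so their sets $C_e$ have a common point. As this holds for every $x\in B$, it contradicts Lemma~\ref{lem:key}.
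\end{proof}

\section{Concluding remarks}

Some topological input is unavoidable in a proof of Theorem~\ref{thm:main}, since the theorem implies that a simplex $\Delta\subset\mathbb{R}^{d+1}$ of dimension $d+1$ has no retraction $r$ onto its boundary. To see this, let every $F_i$ be the family of facets of $\Delta$, and take $f=r\circ p_\Delta$. The theorem would then produce a point lying on all the facets.

The theorem of Kalai and Meshulam holds for all $d$-Leray complexes. Our argument uses an actual map to a $d$-dimensional space, and we do not recover their result in that generality.

\end{document}
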